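\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}\ }
\newcommand{\co}{\operatorname{\overline{conv}}}

\begin{document}
\title{A characterization of the fixed point property in complete CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pi\k{a}tek proved that a closed convex subset of a complete CAT($\kappa$) space, $\kappa<0$, has the fixed point property for nonexpansive mappings exactly when it contains no geodesic ray, and later extended this to Gromov hyperbolic CAT(0) spaces. We solve the problem in all complete CAT(0) spaces: a closed convex set has the fixed point property if and only if every decreasing sequence of its nonempty closed convex subsets has a common point. In particular, the criterion of geodesic boundedness holds in every complete CAT(0) space of finite telescopic dimension, hyperbolic spaces being those of telescopic dimension at most one.
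\end{abstract}

\section{Introduction}

Whether all nonexpansive self-mappings of a closed convex set $K$ have fixed points depends on the geometry of $K$. In a Hilbert space the answer is classical. Boundedness of $K$ is sufficient by the theorem of Browder, G\"ohde and Kirk (see \cite{GK}), and it is necessary by a theorem of Ray \cite{Ray}, of which Sine \cite{Sine} found a short proof. Ray's theorem does not extend to all Banach spaces, as Jap\'on and Laguna-Ricart \cite{JL} have recently shown.

In complete CAT(0) spaces boundedness is still sufficient (Kirk \cite{Kirk03}), but it is far from necessary. For the real Hilbert ball (Goebel and Reich \cite{GR}) and for complete $\mathbb{R}$--trees (Esp\'inola and Kirk \cite{EK}) the right condition is geodesic boundedness, that is, the absence of geodesic rays. Esp\'inola and Pi\k{a}tek \cite{EP} studied unbounded sets in general CAT(0) spaces and extended Ray's theorem to a class of spaces with Euclidean features. Pi\k{a}tek \cite{P15} then proved that geodesic boundedness is equivalent to the fixed point property in all complete CAT($\kappa$) spaces with $\kappa<0$; another proof is due to Huczek and Wi\'snicki \cite{HW}. The most general form of this equivalence in CAT(0) spaces that we know of, also due to Pi\k{a}tek, assumes Gromov hyperbolicity (\cite[Corollary 3.2]{P18}; see \cite{LNP,P17} for related results).

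Thus there are two different criteria, each valid under its own geometric assumptions. Neither holds in general: a tree without rays may be unbounded, and so is the set $\{x\in\ell^2 : |x_k|\le 1 \mbox{ for all } k\}$, which has no rays either. Our purpose is to give a criterion that needs no assumption on the space. We prove that \emph{a nonempty closed convex subset $K$ of a complete CAT(0) space has the fixed point property if and only if every decreasing sequence of nonempty closed convex subsets of $K$ has a common point}. This is the same as compactness of $K$ in the topology $\mathcal{T}_c$ introduced by Monod \cite{Monod}. Together with a theorem of Caprace and Lytchak \cite{CL}, it extends Pi\k{a}tek's equivalence from hyperbolic spaces to all CAT(0) spaces of finite telescopic dimension. It also contains Ray's theorem, and shows that the fixed point property passes to finite products and to bounded neighbourhoods.

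Necessity is the easy half, and its proof is close to ideas in \cite{Sine} and \cite{CL}. For sufficiency we combine two known devices: minimal invariant sets, as in Kirk's theorem \cite{Kirk65} and the Goebel--Karlovitz lemma (see \cite{GK}), and invariant horoballs obtained from approximating contractions, as in the work of Wolff and Beardon (see \cite{Beardon}). They lead to a convex set in which every finite subset is almost equidistant from some remote point. The new ingredient is that such a set always contains a decreasing sequence of nonempty closed convex sets with no common point. We obtain these as closed convex hulls of faces of an almost Euclidean cube of infinite dimension. The hulls need care, since in a complete CAT(0) space even three points may have a noncompact closed convex hull (Goodwin \cite{Goodwin}).

Section 2 collects definitions and known facts. In Section 3 we construct the cube and estimate the hulls of its faces; the key estimate is Lemma \ref{hull}. Section 4 contains the main theorem and its corollaries. It ends with an example showing that an arbitrarily small bi-Lipschitz change of the metric can destroy the fixed point property.

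\section{Preliminaries}

A geodesic space $(X,d)$ is a \emph{CAT($\kappa$) space}, $\kappa\le0$, if distances between points of any geodesic triangle do not exceed the corresponding distances in a comparison triangle in the model plane $M^2_\kappa$ of curvature $\kappa$. All these spaces are CAT(0) spaces. Two points $x,y$ are then joined by exactly one segment $[x,y]$, and $(1-t)x\oplus ty$ denotes its point at distance $t\,d(x,y)$ from $x$. A set is \emph{convex} if it contains the segment between any two of its points, and $\co A$ is the smallest closed convex set containing $A$. A real function is \emph{convex} if it is convex along each segment. A nonempty closed convex subset of a complete CAT(0) space is itself a complete CAT(0) space.

A mapping $T$ is \emph{nonexpansive} if $d(Tx,Ty)\le d(x,y)$ for all $x,y$. A set $K$ has the \emph{fixed point property} if every nonexpansive $T\colon K\to K$ has a fixed point. It is \emph{geodesically bounded} if it contains no isometric copy of $[0,\infty)$.

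\begin{pro}{\bf (see \cite{Bacak,BH}; for (iii) also \cite{BN})}\label{basic}
Let $X$ be a complete CAT(0) space, $x,x',y,y',z\in X$ and $t\in[0,1]$.
\begin{enumerate}
\item[\emph{(i)}] $d(z,(1-t)x\oplus ty)^2\le(1-t)d(z,x)^2+t\,d(z,y)^2-t(1-t)d(x,y)^2$.
\item[\emph{(ii)}] $d((1-t)x\oplus ty,(1-t)x'\oplus ty')\le(1-t)d(x,x')+t\,d(y,y')$.
\item[\emph{(iii)}] $d(x,y')^2+d(y,x')^2\le d(x,y)^2+d(x',y')^2+2\,d(x,x')\,d(y,y')$.
\item[\emph{(iv)}] If $C\subset X$ is nonempty, closed and convex, then $d(\cdot,C)$ is convex, $x$ has a unique nearest point $P_Cx$ in $C$, and
$$
d(x,P_Cx)^2+d(P_Cx,c)^2\le d(x,c)^2,\qquad c\in C.
$$
\item[\emph{(v)}] The fixed points of a nonexpansive $T\colon X\to X$ form a closed convex set. If $(x_n)$ is bounded and $d(x_n,Tx_n)\to0$, then this set contains the asymptotic center of $(x_n)$, and so is nonempty.
\item[\emph{(vi)}] If $f\colon X\to\mathbb{R}$ is convex and continuous, then $f+\frac12d(x,\cdot)^2$ has a unique minimum point $J_fx$, and the mapping $J_f\colon X\to X$ is nonexpansive.
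\end{enumerate}
\end{pro}

Part (vi) is due to Jost and Mayer; see \cite[Section 2.2]{Bacak}.

\begin{df}
A nonempty closed convex set $K$ is \emph{convexly compact} if $\bigcap_n C_n\ne\emptyset$ for all nonempty closed convex sets $K\supset C_1\supset C_2\supset\cdots$.
\end{df}

The sets $C_n$ are not assumed to be bounded. The next fact is standard (compare \cite[Theorem 14]{Monod}), and we include the short proof.

\begin{pro}\label{fip}
Let $X$ be a complete CAT(0) space, $\theta\in X$, and let $\mathcal{C}$ be a nonempty family of nonempty closed convex sets which is closed under finite intersections. Then $\bigcap\mathcal{C}\neq\emptyset$ in each of the following cases:
\begin{enumerate}
\item[\emph{(i)}] $\sup_{C\in\mathcal{C}}d(\theta,C)<\infty$;
\item[\emph{(ii)}] all members of $\mathcal{C}$ lie in one convexly compact set.
\end{enumerate}
\end{pro}

\begin{proof}
Let $R\in[0,\infty]$ be the supremum in (i), and choose a decreasing sequence $(C_n)$ in $\mathcal{C}$ with $d(\theta,C_n)\to R$. In case (ii) the $C_n$ have a common point, so $R<\infty$ in both cases. Put $p_n=P_{C_n}\theta$. For $C\in\mathcal{C}$, Proposition \ref{basic}(iv) gives
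$$
d(p_n,P_{C\cap C_n}\theta)^2\le R^2-d(\theta,C_n)^2\to0 .
$$
Taking $C=C_m$, $m>n$, we see that $(p_n)$ is a Cauchy sequence. By the same inequality its limit belongs to every $C\in\mathcal{C}$.
\end{proof}

Monod's topology $\mathcal{T}_c$ is the coarsest one in which all closed convex sets are closed; we do not require compact spaces to be Hausdorff. By Proposition \ref{fip} and Alexander's subbase theorem, convex compactness is exactly $\mathcal{T}_c$--compactness.

The \emph{geometric dimension} of a CAT(0) space is the supremum of the topological dimensions of its compact subsets. The space has \emph{telescopic dimension} at most $n$ if all its asymptotic cones have geometric dimension at most $n$. The telescopic dimension does not exceed the geometric dimension, and it is at most $1$ if and only if the space is Gromov hyperbolic (see \cite{CL}). The following result is not used in the proof of the main theorem, only in Corollary \ref{tele}.

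\begin{pro}{\bf (Caprace and Lytchak \cite[Theorem 1.1]{CL})}\label{CLthm}
Let $X$ be a complete CAT(0) space of finite telescopic dimension, and let $(C_n)$ be a decreasing sequence of nonempty closed convex subsets with empty intersection. Then the visual boundaries of the $C_n$ have a common point. In particular, $C_1$ contains a geodesic ray.
\end{pro}

\section{Technical lemmas}

Throughout this section $X$ is a complete CAT(0) space. We study the following unbounded analogue of the diametral sets of linear fixed point theory.

\begin{df}
A nonempty closed convex set $M\subset X$ is \emph{diametral at infinity} if for every finite $A\subset M$ and every $\varepsilon>0$ there is $z\in M$ such that
\begin{equation}\label{diam}
d(x,z)\ge1/\varepsilon\quad\mbox{and}\quad|d(x,z)-d(y,z)|\le\varepsilon\qquad\mbox{for all }x,y\in A .
\end{equation}
\end{df}

By passing to sufficiently fine finite nets, the same then holds for every compact $A\subset M$. We first show that a compact subset of $M$ can be pushed in a direction almost orthogonal to it.

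\begin{lem}\label{push}
Let $M$ be diametral at infinity, $A\subset M$ nonempty and compact, and $\varepsilon>0$. There is a continuous mapping $H\colon A\times[0,1]\to M$ such that $H(x,0)=x$ and
$$
\Big|\,d(H(x,s),H(y,t))-\sqrt{d(x,y)^2+(s-t)^2}\,\Big|\le\varepsilon
$$
for all $x,y\in A$ and $s,t\in[0,1]$.
\end{lem}

\begin{proof}
Let $D$ be the diameter of $A$, and fix $\eta\in(0,1)$ with $(2D^2+4)\eta\le\varepsilon^2$. The union $B$ of all segments with endpoints in $A$ is a continuous image of $A\times A\times[0,1]$, hence a compact subset of $M$. So there is $z\in M$ with
$$
d(u,z)\ge1,\qquad|d(u,z)-d(v,z)|\le\eta^2,\qquad u,v\in B .
$$
Let $H(x,s)=x_s$ be the point of $[x,z]$ at distance $s$ from $x$. This mapping is continuous and $x_0=x$. Fix $x,y\in A$ and $s,t\in[0,1]$.

Put $a=d(x,z)$ and $b=d(y,z)$, and let $\gamma$ be the angle at $\bar z$ in a Euclidean comparison triangle for $x,y,z$. Since $2ab(1-\cos\gamma)=d(x,y)^2-(a-b)^2$, the CAT(0) inequality gives
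\begin{equation}\label{upper}
\begin{aligned}
d(x_s,y_t)^2&\le\big((a-s)-(b-t)\big)^2+2(a-s)(b-t)(1-\cos\gamma)\\
&\le(|s-t|+\eta^2)^2+d(x,y)^2\le d(x,y)^2+(s-t)^2+3\eta .
\end{aligned}
\end{equation}

For the lower estimate let $w=(1-\eta)x\oplus\eta y\in B$. Then
$$
d(x_s,w)\ge d(w,z)-d(x_s,z)\ge s-\eta^2 .
$$
Hence $d(x_s,w)^2\ge s^2-2\eta^2$; for $s<\eta^2$ this holds because the right side is negative. By Proposition \ref{basic}(i),
$$
s^2-2\eta^2\le(1-\eta)s^2+\eta\,d(x_s,y)^2-\eta(1-\eta)d(x,y)^2 ,
$$
and therefore
$$
d(x_s,y)^2\ge d(x,y)^2+s^2-(D^2+2)\eta .
$$
In the same way $d(y_t,x)^2\ge d(x,y)^2+t^2-(D^2+2)\eta$. Now Proposition \ref{basic}(iii) yields
\begin{equation}\label{lower}
\begin{aligned}
d(x_s,y_t)^2&\ge d(x,y_t)^2+d(y,x_s)^2-d(x,y)^2-2st\\
&\ge d(x,y)^2+(s-t)^2-(2D^2+4)\eta .
\end{aligned}
\end{equation}
By \eqref{upper} and \eqref{lower}, the numbers $d(x_s,y_t)^2$ and $d(x,y)^2+(s-t)^2$ differ by at most $\varepsilon^2$. So their square roots differ by at most $\varepsilon$.
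\end{proof}

Let $(e_n)$ be the standard basis of $\ell^2$ and $\|\cdot\|$ its norm. We write
$$
Q_n=\Big\{\sum_{j=1}^np_je_j:\ 0\le p_j\le1\Big\},\qquad Q_0=\{0\},\qquad Q=\bigcup_{n\ge0}Q_n ,
$$
and define a decreasing sequence of positive numbers by
$$
r_0=1,\qquad r_k=r_{k-1}^2/81,\quad k\ge1 .
$$
Iterating Lemma \ref{push}, we map $Q$ into $M$ with an error that becomes very small once the first coordinates are fixed.

\begin{lem}\label{cube}
If $M$ is diametral at infinity, then there is a mapping $G\colon Q\to M$ such that, for every $k\ge1$,
\begin{equation}\label{flat}
\big|\,d(Gp,Gq)-\|p-q\|\,\big|\le r_k\qquad\mbox{whenever }p_j=q_j\mbox{ for all }j<k .
\end{equation}
\end{lem}

\begin{proof}
Choose $G(0)\in M$ arbitrarily. Suppose that $G$ is defined and continuous on $Q_{n-1}$. Let $H_n$ be given by Lemma \ref{push} for $A=G(Q_{n-1})$ and $\varepsilon=2^{-n}r_n$, and put
$$
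G(p+te_n)=H_n(Gp,t),\qquad p\in Q_{n-1},\ t\in[0,1].
$$
This extends $G$ continuously to $Q_n$, so by induction $G$ is defined on $Q$.

Let $p,q\in Q$ agree in the coordinates $j<k$. Denote by $p^n,q^n\in Q_n$ their truncations to the first $n$ coordinates, and put
$$
E_n=\big|\,d(Gp^n,Gq^n)-\|p^n-q^n\|\,\big| .
$$
Then $E_{k-1}=0$. The function $u\mapsto\sqrt{u^2+(p_n-q_n)^2}$ is $1$--Lipschitz, so $E_n\le E_{n-1}+2^{-n}r_n$. Hence $E_n\le\sum_{j\ge k}2^{-j}r_j\le r_k$ for $n\ge k$. For large $n$ we have $p^n=p$ and $q^n=q$, which gives \eqref{flat}.
\end{proof}

To control convex hulls we use the fact that two almost tangent balls have a small intersection.

\begin{lem}\label{lens}
Let $u,v,x,y\in X$. If $d(u,x),d(u,y)\le\alpha$ and $d(v,x),d(v,y)\le\beta$, then
$$
d(x,y)^2\le(\alpha+\beta)^2-d(u,v)^2 .
$$
\end{lem}

\begin{proof}
Let $m$ be the midpoint of $[x,y]$ and $c=d(x,y)/2$. By Proposition \ref{basic}(i) and the triangle inequality, first in $\mathbb{R}^2$ and then in $X$,
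$$
\alpha+\beta\ge\sqrt{d(u,m)^2+c^2}+\sqrt{d(v,m)^2+c^2}\ge\sqrt{d(u,v)^2+4c^2}.
$$
Squaring gives the claim.
\end{proof}

For $0\le k\le n$, a \emph{face of $Q_n$ of level $k$} is a set of the form
$$
\{q\in Q_n:\ q_j=\sigma_j\mbox{ for }1\le j\le k\},\qquad\sigma_1,\dots,\sigma_k\in\{0,1\}.
$$
The point of the next lemma is that the bound does not depend on $n$.

\begin{lem}\label{hull}
Let $G\colon Q\to X$ satisfy \eqref{flat} for all $k\ge 1$, and let $F$ be a face of $Q_n$ of level $k$, where $0\le k\le n$. For every $x\in\co G(F)$ there is $q\in F$ with $d(x,Gq)\le r_k$.
\end{lem}

\begin{proof}
We fix $n$ and use downward induction on $k$. A face of level $n$ is a single point, so the claim holds for $k=n$. Assume that it holds for some $k$ with $1\le k\le n$, and let $F$ be a face of level $k-1$. Write $r=r_k$ and note that $r<1$. By \eqref{flat},
\begin{equation}\label{onF}
\big|\,d(Gp,Gq)-\|p-q\|\,\big|\le r,\qquad p,q\in F .
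\end{equation}
The sets $F_i=\{q\in F:q_k=i\}$, $i=0,1$, are faces of level $k$. Put $D_i=\co G(F_i)$ and consider the continuous convex function
$$
f=d(\cdot,D_0)+d(\cdot,D_1).
$$
Let $q\in F$. Replacing its $k$-th coordinate by $0$ and by $1$, and using \eqref{onF}, we get $f(Gq)\le(q_k+r)+(1-q_k+r)$. Consequently
$$
f\le1+2r\qquad\mbox{on }\co G(F).
$$

Now let $x\in\co G(F)$. The inductive hypothesis, applied to $P_{D_0}x$ and $P_{D_1}x$, gives $a\in F_0$ and $b\in F_1$ such that
$$
\alpha:=d(x,Ga)\le d(x,D_0)+r,\qquad\beta:=d(x,Gb)\le d(x,D_1)+r .
$$
Since $\|a-b\|\ge1$, we have
\begin{equation}\label{chain}
0<1-r\le\|a-b\|-r\le d(Ga,Gb)\le\alpha+\beta\le1+4r .
\end{equation}
The point $q=(\beta a+\alpha b)/(\alpha+\beta)$ belongs to $F$. By \eqref{chain}, $\|a-b\|\le\alpha+\beta+r$, so $\|q-a\|\le\alpha+r$ and $\|q-b\|\le\beta+r$. Hence, by \eqref{onF},
$$
d(Gq,Ga)\le\alpha+2r,\qquad d(Gq,Gb)\le\beta+2r .
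$$
The point $x$ satisfies the same two bounds as $Gq$. Lemma \ref{lens} and \eqref{chain} therefore give
\begin{align*}
d(x,Gq)^2&\le(\alpha+\beta+4r)^2-d(Ga,Gb)^2\\
&\le(1+8r)^2-(1-r)^2=18r+63r^2\le81r=r_{k-1}^2 .
\end{align*}
This completes the induction.
\end{proof}

\begin{pro}\label{key}
A set which is diametral at infinity is not convexly compact.
\end{pro}

\begin{proof}
Let $M$ be such a set and let $G\colon Q\to M$ be given by Lemma \ref{cube}. For $1\le m\le n$ put
$$
F_{m,n}=\{q\in Q_n:q_1=\dots=q_m=1\},\qquad C_m=\overline{\bigcup_{n\ge m}\co G(F_{m,n})}.
$$
The union is increasing in $n$, so $C_m$ is a nonempty closed convex subset of $M$. Also $C_{m+1}\subset C_m$, because $F_{m+1,n}\subset F_{m,n}$.

Let $x\in\co G(F_{m,n})$. By Lemma \ref{hull} there is $q\in F_{m,n}$ with $d(x,Gq)\le r_m$. Using \eqref{flat} with $k=1$ we obtain
$$
d(G(0),x)\ge\|q\|-r_1-r_m\ge\sqrt m-1 .
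$$
Thus $d(G(0),C_m)\ge\sqrt m-1$ for every $m$, and $\bigcap_mC_m=\emptyset$.
\end{proof}

\section{Main result}

\begin{thm}\label{main}
For a nonempty closed convex subset $K$ of a complete CAT(0) space the following conditions are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $K$ has the fixed point property for nonexpansive mappings;
\item[\emph{(b)}] every convex $1$--Lipschitz function $f\colon K\to\mathbb{R}$ attains its minimum;
\item[\emph{(c)}] $K$ is convexly compact, that is, every decreasing sequence of nonempty closed convex subsets of $K$ has a common point.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a) and let $f$ be as in (b). By Proposition \ref{basic}(vi), applied to the space $K$, the mapping $J_f\colon K\to K$ is nonexpansive, so it has a fixed point $x$. For $y\in K$ and $t\in(0,1]$, comparing $x$ with $(1-t)x\oplus ty$ in the definition of $J_fx$ gives
$$
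f(x)\le(1-t)f(x)+tf(y)+\tfrac12t^2d(x,y)^2 .
$$
Hence $f(x)\le f(y)+\frac12t\,d(x,y)^2$. Letting $t\to0$ we obtain (b).

Assume (b), and suppose that $C_1\supset C_2\supset\cdots$ are nonempty closed convex subsets of $K$ with no common point. Fix $x_0\in K$. The function
$$
f(x)=\sum_{n=1}^\infty2^{-n}\big(d(x,C_n)-d(x_0,C_n)\big)
$$
is finite, convex and $1$--Lipschitz on $K$. Given $x\in K$, let $m$ be the first index with $x\notin C_m$, and put $y=P_{C_m}x$. Then $d(y,C_n)=0$ for $n\le m$, while $d(x,C_m)>0$. For $n>m$ we have $d(y,C_n)\le d(x,C_n)$ by Proposition \ref{basic}(iv). So $f(y)<f(x)$, and $f$ has no minimum point. This contradiction proves (c).

Finally assume (c), and suppose that a nonexpansive mapping $T\colon K\to K$ has no fixed point. We shall find a subset of $K$ which is diametral at infinity.

\step{1}
We pass to a minimal invariant set.

Consider all nonempty closed convex sets $C\subset K$ with $T(C)\subset C$. By Proposition \ref{fip}(ii) the intersection of a chain of such sets is nonempty, and so it is again a set of this kind. By Zorn's lemma there is a minimal one, which we call $M$.

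\step{2}
As in \cite{P15}, we approximate $T$ by contractions.

Fix $\theta\in M$ and define $T_n\colon M\to M$ by
$$
T_nx=\tfrac1n\theta\oplus\big(1-\tfrac1n\big)Tx .
$$
By Proposition \ref{basic}(ii), $T_n$ is a contraction with constant $1-\frac1n$. Let $z_n\in M$ be its fixed point. Along a bounded subsequence of $(z_n)$ we would have $d(z_n,Tz_n)=\frac1nd(\theta,Tz_n)\to0$, and $T$ would have a fixed point by Proposition \ref{basic}(v). Therefore
\begin{equation}\label{escape}
d(\theta,z_n)\to\infty .
\end{equation}
Moreover, for each $x\in M$,
\begin{equation}\label{wolff}
d(Tx,z_n)\le d(Tx,T_nx)+d(T_nx,T_nz_n)\le\tfrac1nd(\theta,Tx)+d(x,z_n).
\end{equation}

\step{3}
We show that the horofunction defined by $(z_n)$ is constant on $M$.

Let $\mathcal{U}$ be a free ultrafilter on $\mathbb{N}$ and put
$$
h(x)=\lim_{\mathcal{U}}\big(d(x,z_n)-d(\theta,z_n)\big),\qquad x\in M .
$$
The limit exists, since the terms are bounded in absolute value by $d(x,\theta)$. The function $h$ is convex and $1$--Lipschitz, and $h\circ T\le h$ by \eqref{wolff}. So for every $x\in M$ the set $\{y\in M:h(y)\le h(x)\}$ is nonempty, closed, convex and $T$--invariant. By minimality it equals $M$. As $x$ is arbitrary, $h$ is constant.

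\step{4}
Let $A\subset M$ be finite and $\varepsilon>0$. By \eqref{escape} and Step 3, the set of those $n$ for which $z=z_n$ satisfies \eqref{diam} is a finite intersection of members of $\mathcal{U}$, hence nonempty. Thus $M$ is diametral at infinity. By Proposition \ref{key}, $M$ contains a decreasing sequence of nonempty closed convex sets with no common point. Since $M\subset K$, this contradicts (c), and (a) follows.
\end{proof}

\begin{rem}
{\rm On an unbounded subset of a Banach space some continuous linear functional is unbounded below, by the uniform boundedness principle. So for subsets of a Hilbert space conditions (b) and (c) amount to boundedness, and Theorem \ref{main} becomes the theorem of Browder, G\"ohde, Kirk and Ray. For the same reason the example of \cite{JL} shows that (a) does not imply (b) in general Banach spaces.}
\end{rem}

We now return to geodesic boundedness.

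\begin{cor}{\bf (compare \cite[Theorem 4.1]{P15} and \cite[Corollary 3.2]{P18})}\label{tele}
In a complete CAT(0) space of finite telescopic dimension, the nonempty closed convex sets with the fixed point property are exactly the geodesically bounded ones.
\end{cor}

\begin{proof}
The tails of a geodesic ray are closed convex sets with no common point, so a convexly compact set is geodesically bounded. The converse holds by Proposition \ref{CLthm}. Now apply Theorem \ref{main}.
\end{proof}

The case of telescopic dimension at most $1$ is that of Gromov hyperbolic spaces, which include all CAT($\kappa$) spaces with $\kappa<0$. Corollary \ref{tele} also covers the following complete CAT(0) spaces, which need be neither hyperbolic nor locally compact:
\begin{itemize}
\item spaces of finite geometric dimension, such as Euclidean buildings and finite-dimensional CAT(0) cube complexes;
\item finite products of hyperbolic spaces, for instance of Hilbert balls, since their asymptotic cones are finite products of $\mathbb{R}$--trees;
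\item the infinite-dimensional symmetric spaces of finite rank studied by Duchesne \cite{Duchesne}.
\end{itemize}

Theorem \ref{main} also gives permanence properties that need no assumption on dimension.

\begin{cor}
Let $K,K_1,\dots,K_m$ be nonempty closed convex subsets of complete CAT(0) spaces, each with the fixed point property.
\begin{enumerate}
\item[\emph{(i)}] The product $K_1\times\dots\times K_m$, with the metric $(d_1^2+\dots+d_m^2)^{1/2}$, has the fixed point property.
\item[\emph{(ii)}] If all $K_i$ lie in one complete CAT(0) space $X$, and $L\subset X$ is a nonempty closed convex set on which $d(\cdot,K_1\cup\dots\cup K_m)$ is bounded, then $L$ has the fixed point property.
\item[\emph{(iii)}] Every commuting family of nonexpansive self-mappings of $K$ has a common fixed point.
\end{enumerate}
\end{cor}

\begin{proof}
(i) It suffices to treat $m=2$. The product is a complete CAT(0) space. Let $f$ be convex and $1$--Lipschitz on it. By condition (b) for $K_2$, the function $g(x)=\min_{y\in K_2}f(x,y)$ is well defined on $K_1$. It is convex and $1$--Lipschitz, so it attains its minimum. Hence so does $f$.

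(ii) Let $R$ be a bound for the distance function on $L$, and let $(C_n)$ be a decreasing sequence of nonempty closed convex subsets of $L$. For each $n$ there is $i$ such that the closed convex set $\{x\in K_i:d(x,C_n)\le R\}$ is nonempty. These sets decrease with $n$, so one index $i$ serves for all $n$. By condition (c) for $K_i$ there is a point $x$ with $d(x,C_n)\le R$ for all $n$. Proposition \ref{fip}(i) gives $\bigcap_nC_n\ne\emptyset$, so $L$ satisfies (c).

(iii) Let $T_1,\dots,T_n$ belong to the family. The set of common fixed points of $T_1,\dots,T_{n-1}$ is closed, convex and $T_n$--invariant. If it is nonempty, it inherits (c) from $K$, and so contains a fixed point of $T_n$. By induction every finite subfamily has a common fixed point, and Proposition \ref{fip}(ii) applies.
\end{proof}

Boundedness and Gromov hyperbolicity are preserved by bi-Lipschitz changes of the metric. Our last result shows that no condition with this invariance can replace (b) or (c) in Theorem \ref{main}. As in the Banach space example of \cite{JL}, the mechanism is a distinguished point which is closer than any other given point to all sufficiently remote points.

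\begin{pro}
Let $W=\{x\in\ell^2:|x_k|\le1\mbox{ for all }k\}$ and $\varepsilon>0$. With the metric of $\ell^2$ the set $W$ fails the fixed point property. However, there is a complete CAT(0) metric $\rho$ on $W$ such that
\begin{equation}\label{bilip}
\|x-y\|\le\rho(x,y)\le(1+\varepsilon)\|x-y\|,\qquad x,y\in W,
\end{equation}
and $(W,\rho)$ has the fixed point property.
\end{pro}

\begin{proof}
The sets $\{x\in W:x_1=\dots=x_m=1\}$ have no common point, which proves the first claim.

Choose $a_k>0$ with $\prod_k\cosh a_k\le1+\varepsilon$, and give $\mathbb{R}^n$ the Riemannian metric
$$
\sum_{k=1}^n\Big(\prod_{j<k}\cosh^2(a_jx_j)\Big)\,dx_k^2 .
$$
A warped product of Hadamard manifolds with a smooth positive convex warping function is a Hadamard manifold \cite[Section 7]{BO}. By induction our metric is therefore CAT(0). Truncating all coordinates to $[-1,1]$ does not increase lengths of curves, so the cube $W_n=[-1,1]^n$ is convex, and its distance function $\rho$ satisfies \eqref{bilip}. Replacing the last coordinate by $0$ does not increase lengths either, so the inclusions $W_n\subset W_{n+1}$ are isometric. The completion of $\bigcup_nW_n$ is a CAT(0) space, and by \eqref{bilip} it may be identified with $W$.

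Let $\rho_k(x,z)$ be the distance between $(x_{k+1},x_{k+2},\dots)$ and $(z_{k+1},z_{k+2},\dots)$ in the metric built in the same way from $a_{k+1},a_{k+2},\dots$; thus $\rho_0=\rho$. The distance in a warped product depends on the fibre components only through their distance in the fibre. Also, $ds^2+\cosh^2(as)\,dt^2$ is the metric of $M^2_{-a^2}$ in Fermi coordinates. Hence, with $a=a_k$,
$$
\cosh\big(a\rho_{k-1}(x,z)\big)=\cosh(ax_k)\cosh(az_k)\cosh\big(a\rho_k(x,z)\big)-\sinh(ax_k)\sinh(az_k),
$$
first on each $W_n$ and then, by continuity, on $W$. Put $\varphi_k(s)=a_k^{-1}\log\cosh(a_ks)$. For fixed $x$ and $k$ it follows that
$$
\rho_{k-1}(x,z)=\rho_k(x,z)+\varphi_k(x_k)+\varphi_k(z_k)+o(1)\qquad\mbox{as }\|z\|\to\infty,\ z\in W.
$$
We add these relations for $k\le n$ and subtract the same relations for the point $0$. Since $|\rho_n(x,z)-\rho_n(0,z)|\le\rho_n(x,0)$, and $\rho_n(x,0)\to0$ as $n\to\infty$, we get
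\begin{equation}\label{apex}
\lim_{\|z\|\to\infty}\big(\rho(x,z)-\rho(0,z)\big)=\sum_{k=1}^\infty\varphi_k(x_k)>0\qquad\mbox{for }x\ne0 .
\end{equation}

Let $C$ be an unbounded closed convex subset of $(W,\rho)$ and $x=P_C0$. By Proposition \ref{basic}(iv), $\rho(x,z)\le\rho(0,z)$ for all $z\in C$, so \eqref{apex} forces $x=0$. Thus in a decreasing sequence of nonempty closed convex sets either all members contain $0$, or some member is bounded and Proposition \ref{fip}(i) applies. So $(W,\rho)$ is convexly compact, and it has the fixed point property by Theorem \ref{main}.
\end{proof}

\end{document}
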